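# Depth Dependence of the Three-body Repulsion and van der Waals Universality in Atomic Efimov Physics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universal three-body parameter of atoms is usually explained by a hyperspherical barrier that is believed to settle near twice the van der Waals length as the pair potential deepens. We solve the deep-potential limit of the low-energy Faddeev equation and show that this barrier does not settle. It takes a closed scaling form and recedes as the logarithm of the number of two-body bound states. We then establish two forms of universality that survive the limit, both with a three-body cutoff of arbitrarily small fixed radius. A channel built from the pair correlation gives a three-body parameter independent of the two-body core. The exact three-body dynamics, with all partial waves, also converges to a limit independent of that core.

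## I. Introduction

Three bosons with resonant interactions form a geometric series of bound states, the Efimov trimers [1,2]. The position of this series, called the three-body parameter, is set at short distance. It was therefore a surprise when experiments found it to be nearly a fixed multiple of the van der Waals length $r_{\rm vdW}$ [2,3].

Wang, D'Incao, Esry and Greene [4] traced this to a repulsive barrier in the hyperspherical potential, at a hyperradius $R\approx2r_{\rm vdW}$. They reported that the potential converges to one curve as the number $n_b$ of $s$-wave two-body bound states increases. Naidon, Endo and Ueda [5] recovered the barrier from the low-energy Faddeev equation. They explained it as the kinetic energy of a deformation forced by the pair correlation, and noticed that the adiabatic and nonadiabatic parts of the potential both vary with $n_b$ while their sum hardly does. This picture has since been applied to other potential tails [6], Feshbach resonances [7] and shielded molecules [8].

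The evidence of Refs. [4,5] is numerical and reaches $n_b\approx10$. Cutoff independence of three-body observables for singular pair potentials has likewise been studied numerically [9]. The closest analytical work is that of Thøgersen *et al.* [10], who expanded the hyperspherical potential at large $R$ for a fixed pair potential. They found a model-dependent $1/R^3$ term that cancels between the two parts for a square well. None of these studies controls the limit $n_b\to\infty$, where the pair correlation becomes exactly universal.

Here we take that limit. The cancellation turns out to hold only at first order, and the barrier of Ref. [5] moves out without bound. The idea that the two-body tail governs the three-body physics can nevertheless be put in a form that admits a proof.

Section II defines the problem. Section III gives the deep limit of the barrier, Sec. IV gives the two universality results, and Sec. V concludes. The proofs are in the Appendices. All decimal values derived below come from closed formulas.

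## II. The three-body repulsion

We use units in which $\hbar^2/m=r_{\rm vdW}=1$, so that $C_6=16$. Let $\vec r_i$ join atoms $j$ and $k$, and let $\vec y_i$ be $\sqrt3$ times the position of atom $i$ relative to the centre of mass. The kinetic energy is $-\nabla^2=-\nabla_{r_i}^2-\nabla_{y_i}^2$. The hyperradius and hyperangles are given by $R^2=r_i^2+y_i^2$ and $r_i=R\sin\alpha_i$.

In the low-energy Faddeev approximation [5,11], a channel function has the form $\sum_i\psi(\alpha_i)/\sin2\alpha_i$, where $\psi(0)=\psi(\pi/2)=0$ and

$$-\psi''+R^2V(R\sin\alpha)(1+X)\psi=\lambda\psi,\qquad X\psi(\alpha)=\frac4{\sqrt3}\int_{|\pi/3-\alpha|}^{\pi/2-|\pi/6-\alpha|}\psi\,d\alpha' .\tag{1}$$

Up to a constant, the scalar product of two channel functions is $\langle\psi|\tilde\psi\rangle=\int\psi(1+X)\tilde\psi\,d\alpha$. When the scattering length $a$ is infinite, the Efimov channel is the branch with $\lambda_0(R)\to-s_0^2$ at large $R$, where $s_0\approx1.00624$. For normalised $\psi$, its potential is

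$$U_0(R)=\frac{\lambda_0(R)}{R^2}+Q_{00}(R),\qquad Q_{00}=\langle\partial_R\psi|\partial_R\psi\rangle .\tag{2}$$

The single-channel trimers are the bound states of $-\partial_R^2-1/(4R^2)+U_0$. These definitions are those of Ref. [5].

We consider the pair potentials

$$V(r)=\sigma^{-6}v(r/\sigma),\qquad \frac{d^j}{dz^j}\left[v(z)+\frac{16}{z^{6}}\right]=O(z^{-6-j-\delta})\quad(z\to\infty,\ 0\le j\le3),\tag{3}$$

where $\delta>0$ and $v\in C^3[0,\infty)$. The core shape $v$ is either negative everywhere, or positive at the origin with a single zero, which is simple. This covers the soft-core potential $-16/(r^6+\sigma^6)$ of Ref. [5]. It also covers the Lennard-Jones potential with its wall smoothly levelled off at any finite height.

The deep limit is $\sigma\to0$, with $n_b\propto\sigma^{-2}$. Except in Sec. IV B, $\sigma$ runs through the values for which $a=\infty$. Constants $C$ never depend on $\sigma$ or $R$.

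The pair correlation $\varphi$ is the regular solution of $\varphi''=V\varphi$ that behaves as $1-r/a$ at large distance. For every core shape it tends to the known function [5,12]

$$\varphi_\infty(r)=\Gamma(\tfrac54)\sqrt r\,J_{1/4}(2/r^2)-a^{-1}\Gamma(\tfrac34)\sqrt r\,J_{-1/4}(2/r^2).\tag{4}$$

## III. Depth dependence of the three-body repulsion

### A. A second two-body length

The effective range $r_e=2\int_0^\infty(1-\varphi^2)\,dr$ converges in the deep limit. Equation (1), however, also involves the length

$$\ell=\int_0^\infty r^2\varphi'(r)^2\,dr .\tag{5}$$

The reason is geometric. In Eq. (1) the pair moves along the arc $t=R\alpha$, whereas the potential depends on $R\sin(t/R)\approx t-t^3/6R^2$. This perturbs the potential by $-t^3V'/6R^2$. To first order, the pair acquires an inverse scattering length

$$\frac1{6R^2}\int_0^\infty t^3V'\varphi^2\,dt=\frac{\ell+r_e/4}{R^2}.\tag{6}$$

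Inside the well $\varphi$ is small, but $\varphi'$ is large. Appendix A proves Eq. (6) and shows that

$$\ell\simeq\frac{8\Gamma(5/4)^2}{\pi}\ln\frac1\sigma\simeq1.046\,r_{\rm vdW}\ln n_b ,\tag{7}$$

where $\simeq$ denotes the leading behaviour in the deep limit. For a tail $-C_n/r^n$, the averaged integrand of Eq. (5) is proportional to $r^{2-n/2}$. The van der Waals tail is therefore the marginal case at which $\ell$ starts to diverge.

### B. Drift of the barrier

Equation (6) suggests using the variable $x=\ell/R$. Let $\mu(x)=-s^2$ be the zero-range eigenvalue [1] for $R/a=x$, which is defined by

$$x=s\coth\frac{\pi s}2-\frac{8/\sqrt3}{1+2\cosh(\pi s/3)} .\tag{8}$$

The right-hand side has a positive derivative for $s>0$ and vanishes at $s_0$. The following statement is proved in Appendix B.

**Result 1.** *Fix the core shape and any $x_{\max}>0$. For all sufficiently deep potentials at unitarity, and all $R\ge\ell/x_{\max}$,*

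$$\left|R^2U_0(R)-w(\ell/R)\right|\le CR^{-1/2},\tag{9}$$

*where*

$$w(x)=\mu-x\mu'-\frac{x^2}6\left[\frac{\mu'''}{\mu'}-\frac32\left(\frac{\mu''}{\mu'}\right)^2\right].\tag{10}$$

The first term of Eq. (10) is the adiabatic eigenvalue. The second is the nonadiabatic energy of the oscillations inside the well. The third is the nonadiabatic energy of the deformation outside the well.

The contributions linear in $x$ cancel, so that $w=-s_0^2+O(x^2)$. This is the compensation observed in Refs. [5,10]. It fails at higher order. At large $x$, Eq. (8) gives $\mu=-x^2$ up to exponentially small terms, and hence

$$w(x)=x^2+\tfrac14+o(1).\tag{11}$$

The potential thus has a repulsive wall $\ell^2/R^4$.

To locate this wall, insert $s=1.9$ and $s=2.0$ into Eqs. (8) and (10). One finds $(x,w)\approx(1.363,-0.02)$ and $(1.508,0.26)$, with a zero at $x\approx1.38$. Accordingly, $U_0$ changes sign at

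$$R\simeq\ell/1.38\simeq0.76\,r_{\rm vdW}\ln n_b .\tag{12}$$

The single-channel trimers follow the barrier. Impose a node at $R=\ell/x_{\max}$, arbitrarily far inside the wall, and set $R=\ell\xi$. By Eq. (9), the rescaled potential converges uniformly to $[w(1/\xi)-\frac14]/\xi^2$. Each level therefore behaves as $E_j\simeq-c_j/\ell^2$, with $c_j>0$ independent of the core shape. The constants $c_j$ converge as $x_{\max}\to\infty$, because they increase with $x_{\max}$ and the limiting potential is bounded below. The binding wave numbers thus obey

$$\kappa_j\,r_{\rm vdW}\propto1/\ln n_b\longrightarrow0 .\tag{13}$$

So the pair correlation converges to Eq. (4), but neither the barrier nor the three-body parameter derived from it becomes universal. This does not conflict with the curves computed for $n_b\le10$. Their barrier lies below the effective range $r_e\approx2.8\,r_{\rm vdW}$, whereas Eq. (9) is informative only for $R\gg r_{\rm vdW}$. What fails is the extrapolation of those curves to arbitrary depth.

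## IV. van der Waals universality

The drift arises because freezing $R$ detunes the pair from resonance. We now give two descriptions that avoid this detuning. Both contain a three-body cutoff $\rho>0$, which is fixed but may be arbitrarily small compared with $r_{\rm vdW}$.

### A. Pair correlation channel

Let $\Phi=\sum_i\sinh[s_0(\frac\pi2-\alpha_i)]/\sin2\alpha_i$ be the zero-range channel function, and let $\Psi_0=\Phi/R^2$. We take the Jastrow form proposed in Ref. [5],

$$\Psi=g(R)\,\Psi_0\prod_i\varphi(r_i),\qquad g=0\ \text{ for }R\le\rho .\tag{14}$$

In Ref. [5], this form supplies $Q_{00}$ while $\lambda_0$ is still taken from Eq. (1). We instead evaluate the whole Hamiltonian $H=-\nabla^2+\sum_iV(r_i)$ in this state, with no $s$-wave projection. Up to a common constant,

$$\langle\Psi|\Psi\rangle=\int Ng^2R\,dR,\qquad \langle\Psi|H|\Psi\rangle=\int\left[Ng'^2+\Big(M-\frac{s_0^2N}{R^2}\Big)g^2\right]R\,dR .\tag{15}$$

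Write $\omega_i=\varphi(r_i)^2$, and let a bar denote the hyperangular average with weight $\Phi^2$. Then

$$N=\overline{\omega_1\omega_2\omega_3},\qquad M=-\sum_i\overline{\omega_i'\omega_j\omega_k\,\nabla r_i\!\cdot\!\nabla\ln(r_i\Psi_0)}-\frac12\sum_{i<j}\overline{\omega_i'\omega_j'\omega_k\,\nabla r_i\!\cdot\!\nabla r_j}.\tag{16}$$

Both $V$ and $\varphi'^2$ have dropped out. Only the pair density and its slope remain, and these stay bounded in the deep limit. Appendix C derives these formulas and proves the following.

**Result 2.** *At unitarity, $N$ and $M$ converge uniformly on $R\ge\rho$ to the functions obtained by inserting Eq. (4) into Eq. (16). Every variational level of Eq. (15), and the phase of its log-periodic zero-energy solution, converge to limits independent of the core shape. Moreover, $N=1+O(1/R)$ and $M=O(1/R^3)$, uniformly in the depth.*

In particular, this channel has no barrier at $R\sim\ell$. The exclusion of close configurations is carried by the weight $N$, the fraction of the Efimov shape distribution that survives the pair suppression. Since $\varphi_\infty^2\le Cr^3$, the limiting weight is $O(R^9)$ at small $R$.

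### B. Full three-body problem

Result 2 still rests on a single channel. We now drop that approximation and allow a finite scattering length. We exclude only the configurations in which all three atoms lie within $\rho/\sqrt3$ of their centre of mass. Thus $H$ acts on bosonic functions in the region $\max_iy_i>\rho$ that vanish on its boundary. Any two atoms can still explore the whole depth of their well.

**Result 3.** *Let $\sigma\to0$ in such a way that $1/a$ has a finite limit. There is a self-adjoint operator $H_\infty$, depending only on $r_{\rm vdW}$, that limit and $\rho$, such that $H\to H_\infty$ in the strong resolvent sense. Consequently, for every initial state $\Psi$ and every time $\tau$,*

$$\left\|e^{-iH\tau}\Psi-e^{-iH_\infty\tau}\Psi\right\|\to0 ,\tag{17}$$

*and the energy distribution of $\Psi$ converges weakly.*

The proof is in Appendix D. It includes all partial waves, all nonadiabatic couplings and the decay into all deep dimers. In a deep potential the trimers are resonances, which appear as lines in the energy distribution. At any fixed energy resolution, the positions and shapes of these lines therefore become independent of the depth and shape of the two-body core.

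## V. Conclusion

In the low-energy Faddeev equation, the three-body barrier of a deep van der Waals potential is not universal. It is described by Eq. (10) and sits at a distance proportional to $\ln n_b$. The drift belongs to the adiabatic channel function. It is absent when the pair correlation is used consistently, and the exact dynamics outside a small three-body cutoff has a universal deep limit.

Two limitations should be kept in mind. Result 1 is asymptotic and concerns Eq. (1). We expect the same drift in the diabatised potentials of Ref. [4], since its origin is local to each pair, but we have not proved it there. Results 2 and 3 take the deep limit at fixed $\rho$. We have not shown that $\rho$ can then be sent to zero, nor computed the limiting three-body parameter.

## Appendix A

This Appendix collects the two-body estimates. Let $\hat\varphi$ be the zero-energy solution with $\hat\varphi-r\to0$ at infinity, so that $\varphi\hat\varphi'-\varphi'\hat\varphi=1$. Define $G(r,r')=\varphi(r_<)\hat\varphi(r_>)$, which obeys $(\partial_r^2-V)G=\delta(r-r')$.

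Integrating inwards from infinity shows that $\varphi\to\varphi_\infty$, together with its derivative, uniformly on compact subsets of $(0,\infty)$. At unitarity it also gives, uniformly in $\sigma$,

$$\varphi-1,\quad r\varphi',\quad \hat\varphi/r-1,\quad \hat\varphi'-1=O(r^{-4})\qquad(r\ge1).\tag{A1}$$

For $r\le1$ we use the Liouville–Green theorem (Ref. [13], Chap. 6). It gives solutions $|V|^{-1/4}\exp(\pm\int V^{1/2})$ with a relative error controlled by $\int|V|^{-1/4}\,\big|(|V|^{-1/4})''\big|\,dr$. Away from the zero of $V$, this integral up to $r$ is $O(r^2+\sigma^2)$.

Near the zero, the equation in $z=r/\sigma$ reads $\varphi_{zz}=\sigma^{-4}v\varphi$. It has a simple turning point, so the uniform Airy approximation applies (Ref. [13], Chap. 11). In a repulsive core $\varphi$ decreases exponentially inwards, which compensates the growth of $\hat\varphi$ in $G$. With $k=(|V|+|V'|^{2/3})^{1/2}$, these approximations give, for $r,r'\le1$,

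$$|\varphi|\le Ck^{-1/2},\quad|\varphi'|\le Ck^{1/2},\quad|G|\le\frac C{\sqrt{k(r)k(r')}},\quad|\partial_rG|\le C\sqrt{\frac{k(r)}{k(r')}} .\tag{A2}$$

The same bounds hold whenever $1/a$ is bounded.

For $\sigma\ll r\ll1$ we have $k\simeq4/r^3$ and $\varphi\simeq Ak^{-1/2}\cos\Theta$, with $\Theta'\simeq k$. Matching to Eq. (4) gives $A\to2\Gamma(5/4)/\sqrt\pi$. The mean of $r^2\varphi'^2$ is therefore $8\Gamma(5/4)^2/\pi r$. The regions $r\lesssim\sigma$ and $r\gtrsim1$ contribute $O(1)$ to $\ell$, which proves Eq. (7). In the same way,

$$\int_0^1r^2k\,dr\le C\ell,\qquad\int_0^1\frac{r^3\,dr}{(r+\sigma)^7\,k}\le C\ell .\tag{A3}$$

Finally, integrating by parts and using $V\varphi=\varphi''$,

$$\int_0^\infty r^3V'\varphi^2\,dr=-\int_0^\infty\left(3r^2\varphi\varphi''+2r^3\varphi'\varphi''\right)dr=6\ell+3\int_0^\infty(1-\varphi^2)\,dr ,$$

which is Eq. (6).

## Appendix B

This Appendix proves Result 1. Throughout, $\ell\le x_{\max}R$, and $\lambda=-s^2$ lies in a compact negative interval containing $\mu([0,x_{\max}])$ in its interior. By *parameter derivatives* we mean derivatives with respect to $\lambda$ and $\ln R$ at fixed $\sigma$. We write $W=R^2V(R\sin\alpha)$ and split the range of $\alpha$ into $I=[0,\pi/12]$ and $J=[\pi/12,\pi/2]$.

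**Zero-range functions.** Let $\psi_x\propto\sinh[s(\frac\pi2-\alpha)]$ be normalised, with $s$ given by Eq. (8). That equation is equivalent to

$$\psi_x'(0)+\tfrac8{\sqrt3}\psi_x(\tfrac\pi3)=-x\,\psi_x(0).$$

The function $u=(1+X)\psi_x$ satisfies $u(0)=\psi_x(0)$, $u'(0)=-xu(0)$, and

$$-u''=\mu u+\tfrac8{\sqrt3}\psi_x(0)\,\delta(\alpha-\tfrac\pi3).$$

Multiplying by $\psi_{\tilde x}$ and integrating twice by parts gives

$$[\mu(x)-\mu(\tilde x)]\,\langle\psi_{\tilde x}|\psi_x\rangle=-(x-\tilde x)\,\psi_x(0)\psi_{\tilde x}(0).$$

The limit $\tilde x\to x$ determines $\psi_x(0)^2$. The squared overlap is then $\mu'(x)\mu'(\tilde x)(x-\tilde x)^2/[\mu(x)-\mu(\tilde x)]^2$, and we expand it to second order in $x-\tilde x$. These two steps yield

$$\psi_x(0)^2=-\mu',\qquad\langle\partial_x\psi_x|\partial_x\psi_x\rangle=-\frac16\left[\frac{\mu'''}{\mu'}-\frac32\Big(\frac{\mu''}{\mu'}\Big)^2\right].\tag{B1}$$

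Zero-range identities of this type are known [14].

**Inner solution.** In the variable $t=R\alpha$, the equation $-Y_{\alpha\alpha}+WY=\lambda Y$ on $I$ reads

$$Y_{tt}=[V(t)+D]\,Y,\qquad D=V\big(R\sin\tfrac tR\big)-V(t)-\frac\lambda{R^2}.$$

By Eq. (3), $D$ and its first two parameter derivatives at fixed $t$ are bounded by $CR^{-2}[1+t^3(t+\sigma)^{-7}]$. Moreover,

$$D=-\frac{t^3V'}{6R^2}-\frac{\lambda}{R^2}+O\!\left(\frac{t^5}{R^4(t+\sigma)^7}\right).$$

For $t\le1$, define the regular solution by

$$Y(t)=\varphi(t)+\int_0^1G(t,t')D(t')Y(t')\,dt' .\tag{B2}$$

In the norm $\sup k^{1/2}|Y|$, Eqs. (A2) and (A3) bound the integral operator by $C\ell/R^2\le C/R$. Hence $Y-\varphi=O(k^{-1/2}/R)$ and $Y_t-\varphi'=O(k^{1/2}/R)$. Equation (6) then gives

$$R\int_0^1\varphi DY\,dt=-x+O(1/R).\tag{B3}$$

For $t\ge1$, write $Y=\gamma\varphi+\beta\hat\varphi/R$ and vary the constants:

$$\gamma_\alpha=-(\hat\varphi/R)\,R^2D\,Y,\qquad\beta_\alpha=\varphi\,R^2D\,Y .\tag{B4}$$

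At $t=1$ we have $\gamma=1$, and $\beta$ is given by Eq. (B3). Compare this linear system with the free one, in which $\varphi=1$, $\hat\varphi=t$ and $R^2D=-\lambda$. Their coefficients differ by $O(t^{-4})$, whose integral over $\alpha$ is $O(1/R)$. Gronwall's inequality shows that $(\gamma,\beta)$ is within $O(1/R)$ of the free solution. Therefore, on all of $I$,

$$Y=Y_0(\alpha)+\varphi(t)-1+e,\qquad Y_0=\cosh s\alpha-\frac xs\sinh s\alpha,\qquad e=O(1/R).\tag{B5}$$

We also need the derivatives of $e$. For $t\ge1$,

$$t\,\partial_te=(\gamma-1)\,t\varphi'+\alpha\beta(\hat\varphi'-1)+\alpha(\beta-\partial_\alpha Y_0)=O(1/R),$$

where we used $\gamma-1=O(1/R+\alpha^2)$. For $t\le1$, the bound on $Y_t-\varphi'$ and Eq. (A3) give $t\,\partial_te=O(1/R)$ in $L^2(d\alpha)$.

Next, differentiate Eqs. (B2) and (B4) twice with respect to the parameters at fixed $t$. The differentiated kernels obey the same bounds, so the second parameter derivatives of $e$ are bounded. A function of size $O(1/R)$ with bounded second derivative on an interval of fixed length has first derivative $O(R^{-1/2})$. Since $\partial_{\ln R}|_\alpha=\partial_{\ln R}|_t+t\partial_t$, we obtain in $L^2(I)$

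$$\partial_{\ln R}Y\big|_\alpha=t\varphi'(t)-x\,\partial_xY_0+O(R^{-1/2}),\qquad\partial_\lambda Y=\partial_\lambda Y_0+O(R^{-1/2}).\tag{B6}$$

The same argument applies to $\beta-\partial_\alpha Y_0$. At $\alpha=\pi/12$, the values $Y$ and $Y_\alpha$ and their first parameter derivatives thus agree with those of $Y_0$ up to $O(R^{-1/2})$.

**Exchange term and matching.** Let $\psi$ solve Eq. (1). Put $u=(1+X)\psi$, and let $h$ be the restriction of $Wu$ to $J$. For $\alpha\in I$, the operator $X$ samples only $J$. On $I$, Eq. (1) therefore implies

$$(-\partial_\alpha^2-\lambda)X\psi=f,\qquad(-\partial_\alpha^2+W-\lambda)u=f,\qquad f=-Xh,$$

with $u(0)=X\psi(0)=0$ and $(X\psi)'(0)=\frac8{\sqrt3}\psi(\frac\pi3)$. On $J$ it reads $(-\partial_\alpha^2-\lambda)\psi=-h$. Solving these ordinary differential equations for given $h$ yields

$$\psi=Ph+\begin{cases}c_1\sinh[s(\frac\pi2-\alpha)]&\text{on }J,\\[3pt] c_2Y-c_1\dfrac8{\sqrt3\,s}\sinh\dfrac{\pi s}6\,\sinh s\alpha&\text{on }I,\end{cases}\tag{B7}$$

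where $Ph$ collects the particular solutions.

The particular solution for $u$ follows from Eqs. (B2) and (B4) by omitting the term $\varphi(t)$ in Eq. (B2) and replacing $DY$ with $DY-f/R^2$. We have $\|f\|_\infty+\|f'\|_2\le C\|h\|_2$, and $\partial_{\ln R}f|_t=-\alpha f'$. The preceding estimates therefore show that $P$ and its first parameter derivatives are bounded from $L^2(J)$ to $L^2$. The same holds for the one-sided values and slopes of $Ph$ at $\pi/12$.

On $J$, both $W$ and $\partial_{\ln R}W$ are $O(R^{-4})$. The condition $h=W(1+X)\psi|_J$ can thus be solved by iteration. Its solution is linear in $(c_1,c_2)$ and is $O(R^{-4})$, together with its first parameter derivatives.

It remains to match $\psi$ and $\psi'$ at $\pi/12$. This is a homogeneous $2\times2$ system for $(c_1,c_2)$. Its matrix and first parameter derivatives differ by $O(R^{-1/2})$ from those obtained with $Y=Y_0$ and $h=0$. The determinant of the latter matrix is a Wronskian of free solutions. Evaluated at $\alpha=0$, it equals $\pm\sinh(\pi s/2)\,[x-x(s)]$, where $x(s)$ is the right-hand side of Eq. (8).

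This determinant has a single simple zero. By the implicit function theorem, Eq. (1) has exactly one eigenvalue in the chosen interval, and

$$\lambda_0=\mu(x)+O(R^{-1/2}),\qquad\partial_{\ln R}\lambda_0=-x\mu'(x)+O(R^{-1/2}).$$

The ratio $c_2/c_1$ and its derivative converge at the same rate. As $R\to\infty$ this eigenvalue tends to $-s_0^2$, so it is the Efimov branch.

**Nonadiabatic term.** Choose $c_1$ as in $\psi_x$. The function $\varphi(t)-1$ has norm $O(R^{-1/2})$ in $L^2(d\alpha)$. Equations (B5)–(B7) then give, in that norm,

$$\psi=\psi_x+O(R^{-1/2}),\qquad R\,\partial_R\psi=\psi_x(0)\,\eta-x\,\partial_x\psi_x+O(R^{-1/2}),$$

where $\eta=t\varphi'(t)$ on $I$ and $\eta=0$ on $J$.

By Eqs. (5), (A1) and (A2),

$$\int\eta^2\,d\alpha=x+O(R^{-8}),\qquad\int|\eta|\,d\alpha=O(1/R).$$

The kernel of $X$ and the functions $\psi_x$ and $\partial_x\psi_x$ are bounded. All cross terms between $\eta$ and these functions, as well as $\int\eta X\eta$, are therefore $O(1/R)$. Normalising $\psi$ changes the result by $O(R^{-1/2})$, so

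$$R^2Q_{00}=x\,\psi_x(0)^2+x^2\langle\partial_x\psi_x|\partial_x\psi_x\rangle+O(R^{-1/2}).$$

Adding $\lambda_0$ and using Eq. (B1) gives Eqs. (9) and (10).

## Appendix C

This Appendix proves Result 2. Away from pair collisions, $\nabla^2\Psi_0=s_0^2\Psi_0/R^2$. Near $r_i=0$, Eq. (8) with $x=0$ states that $r_i\Psi_0$ has no term linear in $r_i$. Hence

$$|\nabla r_i\cdot\nabla\ln(r_i\Psi_0)|\le Cr_i/R^2\qquad(r_i\le R/2).\tag{C1}$$

Elsewhere this quantity is bounded by $C(1/r_j+1/r_k)$.

The function $F=\Psi_0\prod_i\varphi_i$ has locally square-integrable second derivatives for $R>0$. Using $\varphi''=V\varphi$, we find

$$HF=-F\left[\frac{s_0^2}{R^2}+2\sum_i\frac{\varphi_i'}{\varphi_i}\nabla r_i\!\cdot\!\nabla\ln(r_i\Psi_0)+2\sum_{i<j}\frac{\varphi_i'\varphi_j'}{\varphi_i\varphi_j}\nabla r_i\!\cdot\!\nabla r_j\right].$$

The denominators cancel against $F$. The standard identity $\langle gF|H|gF\rangle=\int(F^2g'^2+g^2FHF)$ now gives Eqs. (15) and (16).

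By Eqs. (A1) and (A2), $|\omega'|\le C(1+r)^{-5}$. Since $\omega(0)=0$, it follows that $\omega\le C\min(r,1)$. The quantities averaged in Eq. (16) are thus bounded uniformly in $\sigma$. They converge wherever all $r_i>0$, so dominated convergence gives the convergence of $N$ and $M$, uniformly on compact intervals of $R$.

At large $R$, the distribution of $r_i$ on $r_i\le R/2$ is bounded by $C\,dr_i/R$. This gives $N=1+O(1/R)$. By Eq. (C1), the same region contributes at most $CR^{-3}\int r|\omega'|\,dr$ to the first sum in $M$. All other contributions contain a factor $\omega'(r)$ with $r$ of order $R$, because two pairs cannot both be small. They are $O(R^{-5})$, so $M=O(R^{-3})$.

The convergence is therefore uniform on $R\ge\rho$, where the limiting $N$ has a positive lower bound. The min–max principle gives the convergence of each level.

At zero energy, the functions $g$ and $p=RNg'$ obey

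$$\partial_{\ln R}\,g=p/N,\qquad\partial_{\ln R}\,p=(R^2M-s_0^2N)\,g .$$

The coefficients differ from constants by $O(1/R)$, which is integrable in $\ln R$ uniformly in $\sigma$. Hence $g\propto\cos(s_0\ln R+\theta)+O(1/R)$, and $\theta$ converges to the phase of the limiting equation.

## Appendix D

This Appendix proves Result 3. We first treat one pair, and then join the three pairs with a standard partition-of-unity construction.

**One pair.** Only even angular momenta $l$ occur for bosons. For each of them, the potential $-16/r^6$ defines a self-adjoint operator once the phase of the solutions at $r\to0$ is fixed [15]. Let $h_\infty$ be the two-body Hamiltonian for which this phase is that of $\varphi_\infty$ in every even wave. We show that $h_\sigma=-\nabla_r^2+V$ converges to $h_\infty$. This makes precise the insensitivity to angular momentum noted by Gao [12].

Fix $l$ and a nonreal energy $E$. Put $q=l(l+1)/r^2-E$, and let $u$ be the regular solution of $u''=(V+q)u$. Let $k_0=|V(0)|^{1/2}$, and choose $r_*\simeq\sigma^{5/2}$ with $\cos k_0r_*=0$. Then $k_0r_*\to\infty$.

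On $[0,r_*]$, replacing $V-E$ by $V(0)$ causes a relative error $O(\sigma^{-7}r_*^2/k_0)=O(\sigma)$. There $u$ and $\varphi$ are thus ordinary or modified Riccati–Bessel functions.

- For a repulsive core, both logarithmic derivatives at $r_*$ are $k_0[1+o(1)]$.
- For an attractive core, $u$ behaves as $\sin(k_0r-l\pi/2)$. Since $l$ is even, both logarithmic derivatives are $o(k_0)$.

In either case, $\Delta=(u'/u-\varphi'/\varphi)(r_*)=o(k_0)$.

With a suitable normalisation, $u$ satisfies on $[r_*,r_0]$

$$u(r)=\varphi(r)+G(r,r_*)\,\Delta\,u(r_*)+\int_{r_*}^{r_0}G(r,r')\,q(r')\,u(r')\,dr' .$$

We have $\int_{r_*}^r|q|/k\le C(\sigma^{1/2}+r^2)$. By Eq. (A2), the equation is therefore a contraction in the norm $\sup k^{1/2}|u|$ for a small fixed $r_0$. It also gives

$$\varphi u'-\varphi'u=\Delta\,\varphi(r_*)u(r_*)+\int_{r_*}^r\varphi\,q\,u\,dr'=o(1)+O(r^2).$$

Every limit point of $u$ is thus a nonzero solution of the van der Waals equation with the phase of $\varphi_\infty$ at the origin. Such a solution is unique up to a factor.

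The solution that decays at infinity converges as well. The radial Green's functions therefore converge locally uniformly. The resolvents are bounded by $1/|{\rm Im}\,E|$, so they converge weakly. Weak resolvent convergence to a self-adjoint operator implies strong resolvent convergence, and this extends to the direct sum over even $l$.

**Three pairs.** Put $b=\rho/2$. The Jacobi vectors satisfy

$$y_j\le\tfrac12(y_i+\sqrt3\,r_i),\qquad r_j\ge\tfrac12(\sqrt3\,y_i-r_i).$$

The allowed configurations with $r_i<b$ therefore form exactly the product region $\{r_i<b,\ y_i>\rho\}$. In that region $r_j,r_k>b$, so the three regions are disjoint.

For $i=1,2,3$, let $\mathcal R_i$ be the resolvent of $h_\sigma-\nabla_{y_i}^2$ on $y_i>\rho$, with a Dirichlet condition at $y_i=\rho$. It converges strongly, by the spectral decomposition in $\vec y_i$ and dominated convergence. Let $\mathcal R_0$ be the resolvent of $H$ with each $V(r_i)$ set to zero for $r_i<b/4$. It converges in norm. All four limits are independent of the core shape.

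Choose smooth cutoffs $\chi_i=\chi(r_i)$ equal to 1 for $r_i\le b/2$ and to 0 for $r_i\ge3b/4$, and put $\chi_0=1-\sum_{i\ge1}\chi_i$. Choose smooth $\tilde\chi_i$ equal to 1 on the support of $\chi_i$, in a way that respects permutations. We require that $\tilde\chi_i=\tilde\chi(r_i)$ vanish for $r_i\ge7b/8$, and that $\tilde\chi_0$ vanish when some $r_i\le b/4$.

At $E=\pm i\epsilon$, the operator $S=\sum_{i=0}^3\tilde\chi_i\mathcal R_i\chi_i$ satisfies $(H-E)S=1+Z$, where

$$Z=\sum_{i=0}^3[-\nabla^2,\tilde\chi_i]\,\mathcal R_i\chi_i+\sum_{i=1}^3[V(r_j)+V(r_k)]\,\tilde\chi_i\mathcal R_i\chi_i .\tag{D1}$$

The potentials in the second sum are uniformly bounded and converge uniformly on the support of $\tilde\chi_i$. The commutators are first-order operators supported where the potential entering $\mathcal R_i$ has the same two properties.

Let $\zeta$ be a cutoff equal to 1 on the support of a commutator, and supported where that potential remains uniformly bounded. Multiply the equation for $u=\mathcal R_if$ by $\zeta^2\bar u$, integrate, and take the real part. For $\epsilon\ge1$ this gives

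$$\|\zeta\nabla u\|^2\le C\left(\|u\|^2+\|f\|\,\|u\|\right)\le C\|f\|^2/\epsilon .$$

Hence $\|Z\|\le\frac12$ for a large fixed $\epsilon$, uniformly in $\sigma$. The same estimate, applied to the difference of the solutions for two values of $\sigma$, shows that $\zeta\nabla\mathcal R_if$ converges.

Thus $S$ and $Z$ converge strongly, and so does $(H-E)^{-1}=S(1+Z)^{-1}$. The limit is independent of the core shape. Its range contains every smooth bosonic function $f$ with compact support away from the wall and the pair collisions, because $(H-E)f$ converges for such $f$. The range is therefore dense.

The Trotter–Kato theorem (Ref. [16], Theorem VIII.22) applies to self-adjoint operators whose resolvents converge strongly at one point in each half-plane, with a limit of dense range. It states that they converge in the strong resolvent sense to a self-adjoint operator. This operator is $H_\infty$. Bounded continuous functions of $H$ then converge strongly (Ref. [16], Theorem VIII.20), which gives Eq. (17) and the convergence of the energy distributions.
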